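# Normal 6-edge-colourings of cubic graphs with unbounded oddness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabrici, Lužar, Soták and Švecová proved that a bridgeless cubic graph has a normal 6-edge-colouring if some 2-factor has at most two odd cycles. We show that it suffices to have at most two odd cycles inside each cluster of short cycles, with no restriction on the other odd cycles. The main tool is a precolouring extension theorem. It also shows that every cubic graph of sufficiently large girth has a normal 6-edge-colouring, and six colours are optimal here. We further treat all cyclically 18-edge-connected cubic graphs and several classes of 3-sums.

## 1. Introduction

Graphs are finite and may have parallel edges. Cubic graphs have no loops. In a proper edge-colouring of a cubic graph, the *palette* of a vertex is the set of the three colours at it. Two palettes are *compatible* if they do not share exactly two colours. An edge is *normal* if its ends have compatible palettes. A normal edge is *poor* if these palettes are equal and *rich* otherwise. A colouring is *normal* if all edges are normal. The *oddness* of a bridgeless cubic graph is the least number of odd cycles in a 2-factor.

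### Previous results

Jaeger [10] showed that normal 5-edge-colourings are equivalent to Petersen colourings. His conjecture that every bridgeless cubic graph has one was disproved in 2026; see [7, 16]. Seven colours suffice for every simple cubic graph [12]. Šámal conjectured that six colours suffice for every bridgeless cubic graph (see [13, 15]), and this is open [7].

Mazzuoccolo and Mkrtchyan [13] proved Šámal's conjecture for claw-free graphs, permutation snarks and tree-like snarks. Mkrtchyan [15] proved it for graphs having a 2-factor with at most two cycles. The strongest result I know in this direction is the following.

**Theorem 0** (Fabrici, Lužar, Soták, Švecová [6]). *Every bridgeless cubic graph of oddness at most 2 has a normal 6-edge-colouring.*

### New results

Fix $g=10^{15}$. No attempt is made to optimise this constant.

For $U\subseteq V(G)$, form $G/U$ by deleting the edges of $G[U]$ and identifying $U$ to one vertex, with $G/\emptyset=G$. Call $U$ *$k$-closed* if $G/U$ has no cycle of length less than $k$. Two parallel edges form a cycle of length 2.

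Start with $U=\emptyset$. While $G/U$ has a cycle shorter than $g$, add its vertices to $U$. The result is the smallest $g$-closed set. Indeed, if $U'\supseteq U$ is $g$-closed, the image of such a cycle in $G/U'$ is an even subgraph with fewer than $g$ edges, so it has no edges.

We call this smallest set the *core* of $G$. The vertex sets of the components it induces are the *clusters*.

**Theorem 1.** *Let $G$ be a bridgeless cubic graph. Suppose that for each cluster $X$, some 2-factor of $G$ has at most two odd cycles lying entirely in $X$. Then $G$ has a normal 6-edge-colouring.*

Every graph of oddness at most 2 satisfies this hypothesis. So do graphs of arbitrarily large oddness, by Corollary 3.

A *normal colouring at $U$* assigns one of six colours to each edge having an end in $U$, so that each vertex of $U$ sees three distinct colours and each edge of $G[U]$ is normal. Theorem 1 is deduced from Theorem 0 and the following result.

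**Theorem 2.** *Let $G$ be a cubic graph and let $U$ be $g$-closed. Every normal colouring at $U$ extends to a normal 6-edge-colouring of $G$.*

**Corollary 3.** *Every cubic graph of girth at least $g$, with or without bridges, has a normal 6-edge-colouring. For every $k$, there is a bridgeless cubic graph with girth and oddness at least $k$ that has no normal 5-edge-colouring.*

Our last theorem gives conditions with small constants. For a 2-factor $F$ of $B$, let $B/F$ be obtained by contracting each cycle of $F$ to a vertex. A *3-sum* of cubic graphs $G_0$ and $B$ is obtained by deleting one vertex from each and joining the two triples of loose edge-ends by any bijection. It is not known whether 3-sums preserve normal 6-edge-colourability in general (compare [15, Remark 2]).

**Theorem 4.** *Let $B$ be a cubic graph satisfying one of the following conditions.*

- *(a) $B$ is 3-edge-colourable or is the Petersen graph.*
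- *(b) $B$ has a 2-factor $F$ with exactly two odd cycles, and these are joined by seven edge-disjoint paths in $B/F$.*
- *(c) $B$ has a 2-factor $F$, with any number of odd cycles, such that $B/F$ is 18-edge-connected.*
- *(d) $B$ has girth at least $g$.*

*Then $B$ has a normal 6-edge-colouring. So does every 3-sum of $B$ with a cubic graph that has one.*

Every edge-cut of $B/F$ separates two cycles of $B$. Hence **every cyclically 18-edge-connected cubic graph has a normal 6-edge-colouring**. Condition (b) holds for every cyclically 6-edge-connected graph of oddness 2, because cuts of $B/F$ separating the two odd cycles have odd size.

Theorem 0 is used only in the proof of Theorem 1. We do not settle Šámal's conjecture, nor its restriction to all graphs of oddness 4.

## 2. Preliminaries

Let $\Gamma=\mathbb Z_2^2=\{0,\alpha,\beta,\gamma\}$. Our colours are the four elements of $\Gamma$ and two letters $a,b$. The *standard palettes* are

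$$\{a,s,s+\gamma\}\ \text{(type }\gamma),\qquad \{b,s,s+\alpha\}\ \text{(type }\alpha),\qquad \{b,s,s+\beta\}\ \text{(type }\beta),$$

where $s\in\Gamma$. Cosets of the same subgroup of order two are equal or disjoint. Cosets of different such subgroups meet in exactly one element. This gives:

**(S)** *Two standard palettes are compatible unless one has type $\alpha$ and the other has type $\beta$.*

Let $F$ be a 2-factor with complementary perfect matching $M$. Take a labelling $d:M\to\{\alpha,\beta,\gamma\}$, and write $d(x)$ for the label of the $M$-edge at a vertex $x$. Call $d$ a *flow* if $\sum_{x\in C}d(x)=0$ for every cycle $C$ of $F$.

Given a flow, we can colour $F$ with $\Gamma$ so that the two colours at each vertex $x$ sum to $d(x)$. On each cycle an additive constant may be chosen freely. Colour the $M$-edges labelled $\gamma$ with $a$ and the others with $b$. Then $x$ has a standard palette of type $d(x)$.

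By (S), the only edges that are not normal are the *conflicts*: the $F$-edges $xy$ with $\{d(x),d(y)\}=\{\alpha,\beta\}$. This construction is due to Mazzuoccolo and Mkrtchyan [13, 15].

Besides Tutte's 1-factor theorem and Chernoff's bound, Section 3 uses two results.

**Local Lemma** [5]. *Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ others. If $ep(D+1)\le1$, then with positive probability none occurs.*

**Haxell's theorem** [8]. *In a graph of maximum degree at most $\Delta$, where $\Delta\geq1$, any family of disjoint vertex sets of size at least $2\Delta$ has an independent transversal.*

## 3. Proof of Theorem 2

We use standard palettes almost everywhere. The obstacle is the flow condition. We overcome it with a local configuration, called a *switch*, that uses two non-standard palettes to violate this condition at one vertex. Errors are passed to switches through single matching edges, called *valves*.

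Put $\ell=10^5$, $L=10^{13}$ and $h=10^{14}$.

### Step 1. A matching covering the vertices outside $U$

While some vertex is at distance at least $2h$ from $U$ (possibly at infinite distance), add it to $U$ and give its edges three distinct colours. The set $U$ remains $2h$-closed, and the colouring remains normal at $U$. At the end, every vertex is at distance less than $2h$ from $U$. Put $W=V(G)\setminus U$.

At least three edges leave every set $X\subseteq W$ of odd size. Otherwise, by parity, exactly one edge leaves, say at $x\in X$. Every vertex of $X$ is then at distance less than $2h$ from $x$ in $G[X]$. As $G[X]$ has minimum degree at least two, it contains a cycle shorter than $4h<g$. This contradicts the $g$-closedness of the original set $U$.

Let $G^+$ be $G$ with all edges between pairs of vertices of $U$ added. For any vertex set $S$, at most one component of $G^+-S$ meets $U$. Every other odd component sends at least three edges of $G$ to $S$. So there are at most $|S|+1$ odd components, and hence at most $|S|$, since $|V(G)|$ is even. By Tutte's theorem, $G^+$ has a perfect matching.

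Let $M$ consist of the edges of this matching that meet $W$; they are edges of $G$. Let $F$ consist of the other edges of $G$ that meet $W$. Each $x\in W$ has two $F$-edges and one $M$-edge, which we write as $xx^*$.

### Step 2. Standardising the boundary

An *exit* is an edge from $U$ to $W$. It is *finished* if

- it is in $F$, its colour is in $\Gamma$, and its end in $U$ has a standard palette of type $\gamma$; or
- it is in $M$, its colour is $a$ or $b$, and its end in $U$ has a standard palette.

Consider an exit of colour $c$. To *continue it with* a palette $Q\ni c$, compatible with the palette at its $U$-end, we move its other end into $U$ and put the two remaining colours of $Q$ on the two new exits.

The vertices within distance 10 of the contracted vertex induce a tree in $G/U$. So for nine levels, different exits can be continued independently.

Say that an exit has *depth at most $k$* if at most $k$ levels of continuation make all resulting exits finished. We show that every exit has depth at most 9. Below, $r,s,t\in\Gamma$, and each new palette either equals the previous one or meets it only in the colour of the exit.

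1. An $F$-exit of colour $s$ from a standard palette has depth at most 1. Continue with $\{a,s,s+\gamma\}$, putting $a$ on the $M$-edge.
2. An $M$-exit of colour $s$ from $\{a,s,s+\gamma\}$ has depth at most 3. Continue with $\{s,s+\alpha,s+\beta\}$. Continue the two new $F$-exits with $\{b,s+\alpha,s+\gamma\}$ and $\{b,s+\beta,s+\gamma\}$, putting $b$ on the $M$-edges. Then apply item 1.
3. For an $F$-exit of colour $a$ from a palette of type $\gamma$, repeat the palette and apply item 2. So all exits from palettes of type $\gamma$ have depth at most 4.
4. From a palette of type $\alpha$ or $\beta$, continue an exit of colour $s$ with $\{a,s,s+\gamma\}$. For an exit of colour $b$, first repeat the palette. The depth is at most 6.
5. From $\Gamma\setminus\{t\}$, continue an exit of colour $s$ with the standard palette containing $s$ and $t$. The depth is at most 7.
6. From $\{a,b,s\}$, continue exits of colours $a$, $b$, $s$ with $\{a,s+\alpha,s+\beta\}$, $\{b,s+\alpha,s+\gamma\}$, $\{s,s+\alpha,s+\beta\}$, respectively. The depth is at most 8.
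7. Every remaining palette has the form $\{c,s,t\}$ with $c\in\{a,b\}$. Continue an exit of colour $c$ with $\{a,b,r\}$, where $r\notin\{s,t\}$. Continue an exit of colour $s$ with $\Gamma\setminus\{t\}$, and symmetrically for $t$. The depth is at most 9.

Carry out these continuations, and keep the names $U,W$ for the new sets. We have contracted an induced tree of radius at most 9 in $G/U$, which lowers the girth by at most 18. Thus **$U$ is $h$-closed and all exits are finished**.

From now on, distances are measured in $G[W]$, which has girth at least $h$. A *boundary vertex* is the $W$-end of an exit. Since $U$ is $h$-closed:

- each boundary vertex is on exactly one exit;
- distinct boundary vertices are at distance at least $h-2$;
- each component of $F[W]$ is a path or a cycle with at least $h-1$ vertices.

### Step 3. Blocks and reservoirs

Partition the vertices of each component of $F[W]$ into subpaths with between $2L$ and $4L$ vertices, called *blocks*. Split each block into two subpaths with at least $L$ vertices each, called its *halves*.

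Give each block one of five roles. Either it is *passive*, or we choose $\delta\in\{\alpha,\beta\}$ and declare one of its two halves a *$\delta$-reservoir*. An *interval* is a subpath of $F[W]$ with $\ell$ vertices.

**Claim.** *The roles can be chosen so that every interval $I$ satisfies:*

- *(i) for each $\delta\in\{\alpha,\beta\}$, at least $10^4$ vertices $x\in I$ have $x^*$ in a $\delta$-reservoir;*
- *(ii) at least $10^3$ edges $uv$ of $I$ have both $u^*$ and $v^*$ in passive blocks.*

*Proof.* Choose the roles uniformly and independently. At most one $x\in I$ has $x^*\in U$. The other vertices $x^*$ lie in distinct blocks, since otherwise $G[W]$ has a cycle of length at most $\ell+4L<h$.

Each count in (i) is therefore binomial, with at least $\ell-1$ trials and success probability $1/5$. Taking disjoint edges of $I$ shows that the count in (ii) dominates $\mathrm{Bin}(\ell/2-1,1/25)$. By Chernoff's bound, $I$ fails with probability less than $e^{-200}$.

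This event depends on at most $\ell$ blocks, and each block affects at most $4L\ell$ intervals. The Local Lemma applies with $D=4L\ell^2=4\cdot10^{23}$. ∎

### Step 4. Switches

For $p\in W$, let $Z(p)$ be the ball of radius 6 about $p$. It has at most 190 vertices. Say that $p$ and $q$ *interfere* if some path of $F[W]$ with at most $\ell$ vertices meets both $Z(p)$ and $Z(q)$.

Each vertex interferes with at most $190^2\cdot2\ell<10^{10}$ vertices. Interfering vertices are at distance at most $\ell+11$, and non-interfering vertices have disjoint balls.

In each non-passive block, consider the half that is not the reservoir. A *candidate* is an edge $uv$ of this half with $u^*$ and $v^*$ in passive blocks, written so that $v$ is the end nearer to the reservoir along the block. A candidate is determined by $u$. The half contains $10^8$ disjoint intervals, so by (ii) it has at least $10^{11}$ candidates.

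At most one boundary vertex interferes with vertices of a given block, because $4L+2\ell+22<h-2$. Discard the candidates whose vertex $u$ interferes with a boundary vertex. At least $9\cdot10^{10}$ remain in each non-passive block.

By Haxell's theorem, we can select one candidate in each non-passive block so that the selected vertices $u$ do not interfere. A selected edge is a *$\delta$-switch* if its block has a $\delta$-reservoir. The *centres* are the boundary vertices and the vertices $u$ of the switches. **No two centres interfere.**

We now prescribe labels $d$ on some $M$-edges and values $\sigma\in\Gamma$ on some $F$-edges. The latter edges are called *pinned*.

- Pin each $F$-exit to its colour. Label each $M$-exit with the type of its $U$-end.
- For a $\delta$-switch $uv$, let $u',u''$ be the $F$-neighbours of $u^*$, and let $v',v''$ be those of $v^*$. Set

$$\sigma(uv)=0,\qquad \sigma(u^*u')=\alpha,\qquad \sigma(v^*v')=\alpha+\delta,$$
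$$d(u')=d(v')=\beta,\qquad d(u'')=d(v'')=\alpha.$$

The ball $Z(u)$ induces a tree and contains no boundary vertex. All edges prescribed for the switch have both ends within distance 4 of $u$. So the prescriptions are well defined and do not overlap.

A *segment* is a component of the graph obtained from $F[W]$ by deleting the pinned edges.

**Every segment has at least $\ell$ vertices.** Otherwise it is a short path between two distinct pinned edges. These belong to the same centre, because centres do not interfere, and hence to the same switch. But two pinned edges of one switch are also joined by a path of length at most 3 through $uu^*$ or $vv^*$. This gives a cycle shorter than $h$, a contradiction.

Call a segment *$\delta$-rooted* if it contains the vertex $v$ of a $\delta$-switch $uv$.

**Every $\delta$-reservoir lies in a $\delta$-rooted segment.** Indeed, every pinned edge other than a switch has an end in $U$ or in a passive block. So the only pinned edge of a non-passive block is its own switch.

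### Step 5. Valves

Choose an interval $I_S$ in every segment $S$. For $\delta\in\{\alpha,\beta\}$, let $X(S,\delta)$ be the set of vertices $x\in I_S$ that lie outside the balls of all centres and have $x^*$ in a $\delta$-reservoir.

The interval $I_S$ meets the ball of at most one centre. So $|X(S,\delta)|\ge10^4-190$ by (i). These sets are pairwise disjoint. Each vertex has at most 21 others within distance 3. By Haxell's theorem, we can select one vertex $x$ from each $X(S,\delta)$ so that the selected vertices are pairwise at distance at least 4. The edge $xx^*$ is the *$\delta$-valve of $S$*.

Call an $M$-edge *special* if it is a valve or was labelled in Step 4. All these edges are distinct, and

**(∗)** *no edge of $F[W]$ joins ends of two different special edges.*

For two valves, this follows from their selection. The ends of a valve are at distance at least 6 from every centre, whereas the $W$-ends of an edge labelled in Step 4 are within distance 4 of its centre. Distinct centres are at distance more than 12. For the four labelled edges of one switch, (∗) holds because $Z(u)$ induces a tree.

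Label every non-special $M$-edge meeting $W$ with $\gamma$. This includes $uu^*$ and $vv^*$ for every switch $uv$. A $\delta$-valve may be *closed*, with label $\gamma$, or *open*, with label $\gamma+\delta$.

### Step 6. Correcting the errors

Each switch may be *off* or *on*. Put $j(v)=\delta$ if $uv$ is a $\delta$-switch that is on, and put $j(x)=0$ for all other $x\in W$. We want to extend $\sigma$ to all $F$-edges meeting $W$ so that

$$\sigma(e)+\sigma(e')=d(x)+j(x)\tag{1}$$

for every $x\in W$, where $e,e'$ are the two $F$-edges at $x$.

Define the *error* of a segment $S$ as $\sum_{x\in S}(d(x)+j(x))$ plus the pinned values at its two ends. If $S$ is a cycle, there are no pinned values to add. Propagating values along the segments shows that (1) is solvable if every error is zero.

Start with all valves closed and all switches off, and write the errors in the basis $\alpha,\beta$. For each $\delta\in\{\alpha,\beta\}$ do the following.

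First, open the $\delta$-valve of every segment that is not $\delta$-rooted and whose error has nonzero $\delta$-coordinate. Each opening adds $\delta$ to the error of that segment and to the error of the segment containing the other end of the valve. The latter segment is $\delta$-rooted. So afterwards only $\delta$-rooted segments can have nonzero $\delta$-coordinate.

Then, for each segment that still has nonzero $\delta$-coordinate, turn on one $\delta$-switch whose vertex $v$ it contains. This adds $\delta$ to its error and changes no other error.

Neither operation affects the other coordinate. So all errors become zero, and we fix a solution $\sigma$ of (1).

### Step 7. The colouring

Colour the $F$-edges meeting $W$ by $\sigma$. Colour the $M$-edges meeting $W$ with $a$ if labelled $\gamma$, and with $b$ otherwise. The exits keep their colours. Finally, for every $\delta$-switch $uv$ that is on, recolour

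$$uv\mapsto a,\qquad uu^*\mapsto0,\qquad vv^*\mapsto\delta.$$

By (1) and Step 4, the palettes near such a switch are:

| vertex | $u$ | $u^*$ | $u'$ | $u''$ |
|---|---|---|---|---|
| palette | $\{a,0,\gamma\}$ | $\{0,\alpha,\beta\}$ | $\{b,\alpha,\gamma\}$ | $\{b,\beta,\gamma\}$ |

The palettes of $v,v^*,v',v''$ are obtained from these by adding $\delta$ to every element of $\Gamma$. For $v$, this uses that its second $F$-edge has colour $\gamma+\delta$, by (1).

The palette of $u^*$ meets that of each of its three neighbours in exactly one colour, and the same holds for $v^*$. So all edges at these two vertices are rich.

Every other vertex $x\in W$, including $u$ and $v$, has a standard palette of type $d(x)$. By (∗), vertices of types $\alpha$ and $\beta$ are not adjacent in $G[W]$. Hence all remaining edges of $G[W]$ are normal by (S).

The $U$-end of an $F$-exit has type $\gamma$, and the two ends of an $M$-exit have the same type. So the exits are normal as well. This proves Theorem 2. ∎

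## 4. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** The core is $g$-closed, and no edge meets two clusters. By Theorem 2, it suffices to find a normal colouring at each cluster $X$.

Let $F$ be a 2-factor with at most two odd cycles inside $X$. Let $D_1,\dots,D_r$ be its cycles not contained in $X$. Choose an edge $p_iq_i$ of $D_i$ with $p_i\notin X$. Form a cubic graph $G'$ by replacing the edges $p_iq_i$ with the edges $p_iq_{i+1}$, indices taken modulo $r$. If $r=0$, put $G'=G$.

The cycles $D_i$ merge into one cycle. So the resulting 2-factor $F'$ has at most three odd cycles, and hence at most two by parity. The graph $G'/F'$ arises from the bridgeless graph $G/F$ by identifying vertices. It is therefore bridgeless, and so is $G'$.

By Theorem 0, $G'$ has a normal 6-edge-colouring. We changed only edge-ends outside $X$, so this gives a normal colouring of $G$ at $X$. ∎

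**Proof of Corollary 3.** The first statement is Theorem 2 with $U=\emptyset$.

For the second, recall that a Petersen colouring maps edges to edges of the Petersen graph so that every vertex star maps onto a vertex star. Suppose this condition holds at all vertices on one side of a 3-edge-cut. Summing their stars modulo 2 shows that the image of the cut, counted modulo 2, is a cut of size 1 or 3 in the Petersen graph. Such a cut is a star. So the condition still holds when that side is contracted to a vertex.

Let $Y$ be a connected bridgeless cubic graph with no Petersen colouring [7, 16]. Take a connected bridgeless cubic graph with at least $k$ vertices, and perform a 3-sum with $Y$ at each vertex. At each vertex of the result, perform a 3-sum with a connected bridgeless cubic graph of girth at least $k$.

The final graph is bridgeless and has girth at least $k$. It has at least $k$ disjoint parts arising from the copies of $Y$. By the contraction argument, no map satisfies the star condition at all vertices of one part. By [10], the graph has no normal 5-edge-colouring.

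A 2-factor with $\omega$ odd cycles gives an edge-colouring with three colours that is proper at all but $\omega$ vertices. Regard the three colours as a star of the Petersen graph. Each part must contain an exceptional vertex, so $\omega\ge k$. ∎

## 5. Proof of Theorem 4

In the next two lemmas, $M$ is the perfect matching complementary to $F$. We identify it with the edge set of $H=B/F$.

**Lemma 5.** *Under (b), for every $N\subseteq M$ with $|N|\le2$, there is a flow without conflicts that equals $\gamma$ on $N$.*

*Proof.* Let $C_1,C_2$ be the odd cycles. Choose five edge-disjoint $C_1$–$C_2$ paths in $H-N$ of minimum total length, and direct them towards $C_2$. By minimality, their union has no directed cycle. Let $C_1=w_0,\dots,w_n=C_2$ be a topological order of its vertices. For $i<n$, let $E_i$ be the set of five arcs leaving $\{w_0,\dots,w_i\}$.

Two arcs *touch* on a cycle of $F$ if an edge of that cycle joins their ends. Define a graph $R_i$ on $E_i$ as follows. Join $e$ and $f$ if there are edge-disjoint directed paths from $w_0$, ending with $e$ and $f$, such that no arc of one touches an arc of the other on $w_0,\dots,w_i$.

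We claim that each $R_i$ is connected and has a vertex of degree at least 3.

The arcs of $E_0$ are cyclically ordered around $C_1$. The five non-consecutive pairs form a 5-cycle in $R_0$. Since $C_1$ has length at least 7, some consecutive pair is also an edge. This proves the claim for $i=0$.

For $0<i<n$, let $K$ and $K'$ be the sets of arcs entering and leaving $w_i$, and put $k=|K|=|K'|$.

Suppose $k\le4$. Consider pairs of paths of which at most one enters $w_i$. They show that $R_i$ contains the graph obtained from $R_{i-1}$ by identifying $K$ to one vertex and then replacing it by $k$ non-adjacent twins. This graph is connected. It clearly has a vertex of degree at least 3 when $k\in\{1,3,4\}$. When $k=2$, either a neighbour of the twins has a third neighbour, or the twins are adjacent to all three other vertices.

Suppose $k=5$. As $R_{i-1}$ has a vertex of degree at least 3, it has an edge $\{e,f\}$ that is non-consecutive in the cyclic order of $K$ around $w_i$. Let $\{e',f'\}\subseteq K'$ be either a non-consecutive pair of $K'$, or a consecutive pair whose gap contains the end of an arc of $K\setminus\{e,f\}$.

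Then $e$ does not touch $f$, and $e'$ does not touch $f'$. No arc of either pair touches both arcs of the other pair. So we can continue the two paths with $e'$ and $f'$ in such a way that arcs touching on $w_i$ belong to the same path. Hence $R_i$ contains a 5-cycle and a further edge, and the claim follows.

Finally, $R_{n-1}$ has an edge that is non-consecutive around $C_2$. Label the corresponding two paths $\alpha$ and $\beta$, and label all other edges of $M$ with $\gamma$. This is the required flow. ∎

For a graph $J$, let $\eta(J)$ be the topological connectivity of its independence complex plus 2. It is $0$ if $J$ has no vertices and $\infty$ if $J$ has an isolated vertex. We use two known results.

- **Meshulam** [14]; for the homotopy version see [1, 9]. For every edge $xy$ of $J$,
$$\eta(J)\ge\min\{\eta(J-xy),\ 1+\eta(J-(N_J(x)\cup N_J(y)))\}.$$
- **Aharoni and Berger** [2, Theorem 4.5]; see also [11]. Let a matroid on $V(J)$ have rank function $\rho$. If $\eta(J[X])\ge\rho(V(J))-\rho(V(J)\setminus X)$ for every $X\subseteq V(J)$, then some base is an independent set of $J$.

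**Lemma 6.** *Under (c), for every $N\subseteq M$ with $1\le|N|\le3$, there is a flow without conflicts that equals $\gamma$ on $N$.*

*Proof.* On $M\times\{\alpha,\beta\}$, join $(e,\alpha)$ to $(f,\beta)$ if $e=f$ or an $F$-edge joins an end of $e$ to an end of $f$. This simple graph is connected, since $B$ is, and has maximum degree at most 5.

Let $M'$ be the set of non-loop edges of $H-N$, and let $J$ be the subgraph induced on $M'\times\{\alpha,\beta\}$. It is a proper induced subgraph, so it has no nonempty 5-regular subgraph.

Every subgraph $J'$ of $J$ satisfies $\eta(J')\ge|V(J')|/9$ (compare [3]). Indeed, if $J'$ is nonempty and has no isolated vertex, choose an edge $xy$ with $x$ of degree at most 4. Then $|N_{J'}(x)\cup N_{J'}(y)|\le9$, and Meshulam's inequality gives the bound by induction.

On $V(J)$ take the direct sum of two copies of the cycle matroid of $(V(H),M')$. Given $X\subseteq V(J)$, let $p_\delta$ be the number of components of the spanning subgraph of $H$ with edge set $\{e\in M':(e,\delta)\notin X\}$.

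If $p_\delta\ge2$, at least $9p_\delta$ edges of $H$ join different components. All but at most three of them satisfy $(e,\delta)\in X$. Therefore

$$\eta(J[X])\ge|X|/9\ge(p_\alpha-1)+(p_\beta-1)=\rho(V(J))-\rho(V(J)\setminus X).$$

The Aharoni–Berger theorem gives edge-disjoint spanning trees $T_\alpha,T_\beta$ of $H-N$ such that no $F$-edge joins an edge of one to an edge of the other.

We finish with Jaeger's construction of a 4-flow from two spanning trees (see [4]). Each $T_\delta$ contains an edge set $A_\delta$ whose odd-degree vertices are exactly the odd cycles of $F$. Label $A_\alpha$ with $\alpha$, $A_\beta$ with $\beta$, and the rest of $M$ with $\gamma$. On each cycle of $F$, the three labels occur with the same parity. So this is a flow, and it has no conflicts. ∎

**Proof of Theorem 4.** Let the 3-sum be taken at $x\in V(G_0)$ and $v\in V(B)$. Fix a normal 6-edge-colouring of $G_0$ with colours $1,\dots,6$, in which $x$ has palette $\{1,2,3\}$. For $i\in\{1,2,3\}$, let $Q_i$ be the palette at the other end of the edge of colour $i$ at $x$. Either $Q_i=\{1,2,3\}$, or $Q_i=\{i\}\cup(\{4,5,6\}\setminus\{m_i\})$ for some $m_i\in\{4,5,6\}$.

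*Case (d).* Corollary 3 colours $B$. For the 3-sum, apply Theorem 2 with $U=V(G_0)\setminus\{x\}$, whose contraction gives $B$.

*Cases (b), (c) and 3-edge-colourable $B$.* We first show that $B$ has a normal 6-edge-colouring with two poor edges at $v$. This is clear if $B$ is 3-edge-colourable. Otherwise let $vv^*$ be the $M$-edge at $v$, and apply Lemma 5 or 6 as follows.

- If $vv^*$ is a chord of a cycle of $F$, let $N$ consist of the $M$-edges at the $F$-neighbours of $v$. Both lemmas label the loops of $H$ with $\gamma$. So $v$ and its $F$-neighbours have type $\gamma$, and both $F$-edges at $v$ are poor.
- Otherwise let $N$ consist of $vv^*$ and the $M$-edge at one $F$-neighbour of $v$. The edge to that neighbour is poor. Choose the additive constant on the cycle through $v^*$ so that $vv^*$ is poor too.

Rename the colours of $B$ so that corresponding edges at $x$ and $v$ have equal colours. A new edge of the 3-sum is normal whenever one of the two edges it replaces is poor. At most one new edge replaces two rich edges. If there is one, permute $4,5,6$ in $B$ to make the palettes at its ends equal.

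*The Petersen graph.* By its symmetry, the choice of $v$ and of the bijection is immaterial.

Suppose first that some edge at $x$ is poor, or that two of the $m_i$ coincide. Assign values $m_i$ to the poor edges so that two of the $m_i$ coincide. After renaming, $m_2=m_3=6$.

View the Petersen graph as the disjointness graph on the 2-subsets of $\{1,\dots,5\}$. Colour each edge by the element missing from both its ends. All edges are rich. The neighbours of $v=\{4,5\}$ have palettes $\{i,4,5\}$ for $i=1,2,3$.

If $m_1\ne6$, recolour with 6 the edge of colour $m_1$ at the first neighbour. All edges remain rich. The palette of the $i$-th neighbour is now compatible with $Q_i$ for each $i$, as required.

Suppose instead that all three edges at $x$ are rich and the $m_i$ are distinct. Write the Petersen graph with edges $v_iv_{i+1}$, $w_iw_{i+2}$ and $v_iw_i$ for $i\in\mathbb Z_5$, and let $v=v_0$. Label $v_0w_0$ with $\alpha$, $v_1w_1$ with $\beta$, and the other three spokes with $\gamma$. This is a flow whose only conflict is $v_0v_1$.

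Colour as in Section 2, giving $v_0v_1$ the colour $0$. The edges from $v_0$ to $v_1,v_4,w_0$ then have colours $0,\alpha,b$. Rename the colours of $G_0$ so that the corresponding edges at $x$ have these colours and their values $m_i$ become $\beta,\gamma,a$, respectively. The three new edges are as follows.

| colour | palette in $G_0-x$ | palette in $B-v$ |
|---|---|---|
| $0$ | $\{0,a,\gamma\}$ | $\{b,0,\beta\}$ |
| $\alpha$ | $\{\alpha,a,\beta\}$ | $\{a,\alpha,\beta\}$ |
| $b$ | $\{b,\beta,\gamma\}$ | $\{b,0,\alpha\}$ or $\{b,\beta,\gamma\}$ |

All three are normal, and so are all other edges of the 3-sum. ∎
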